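\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Renormalization of Gaussian Multiplicative Chaos:\\ a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative chaos of a Gaussian field with covariance $2d\ln\frac1{|x-y|}+O(1)$ on $\R^d$ vanishes. For star-scale invariant fields, Duplantier, Rhodes, Sheffield and Vargas obtained a non-trivial limit by multiplying the measure cut off at distance $e^{-t}$ by $\sqrt t$. This factor is known to fail after perturbations of the covariance of order $\sqrt{\ln(1/|x-y|)}$.

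We consider fields whose covariance has bounded oscillation on each dyadic range of distances. We show that some deterministic norming gives a non-zero limit in probability if and only if the covariance is at most $(2d+o(1))\ln\frac1{|x-y|}$. No rate is required. The limit is atomless and independent of the cut-off, so that a critical chaos exists for each of these fields that has a phase transition. The norming is given by a one-dimensional recursion, and can grow with any polynomial exponent or as a stretched exponential. The bound on the oscillation cannot be replaced by any unbounded function of the scale.
\end{abstract}

\section{Introduction}

Gaussian multiplicative chaos, introduced by Kahane \cite{Kah}, gives a meaning to the random measure
\[
e^{X(x)-\frac12\E[X(x)^2]}\,dx
\]
when $X$ is a centered Gaussian distribution on a domain of $\R^d$ whose covariance $K$ is infinite on the diagonal. (We absorb the usual coupling constant in $X$.) One cuts the field off at distance $e^{-t}$ and lets $t\to\infty$ in the resulting measures $M_t$. Kahane's construction has a non-trivial limit when $K(x,y)\le(2d-\eps)\ln\frac1{|x-y|}+C$. The limit is zero in the critical case
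\begin{equation}\label{log}
K(x,y)=2d\ln\frac1{|x-y|}+O(1).
\end{equation}
Following the work of A\"{\i}d\'ekon and Shi on branching random walks \cite{AS}, Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV2} proved for star-scale invariant kernels and planar free fields that
\begin{equation}\label{SH}
\sqrt t\,M_t\to\sqrt{2/\pi}\,M'\quad\text{in probability},
\end{equation}
where $M'$ is the derivative chaos of \cite{DRSV1}. The theory has since been extended to other cut-offs and other kernels of the form \eqref{log} \cite{JS,Pow,JSW,Lac1}; see the review \cite{PowR}.

The closest result to ours beyond \eqref{log} is due to Lacoin \cite[Section 2.6]{Lac2}. He adds to the kernel a term $\rho(\ln\frac1{|x-y|})$, with $\rho$ increasing, concave and sublinear. Then $\sqrt t\,M_t$ and the derivative martingale have non-trivial limits if $\int_1^\infty\rho(s)s^{-3/2}ds<\infty$, and both tend to zero otherwise. For $\rho(s)=\sqrt s$, say, neither construction produces a critical measure.

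The theorem of Seneta and Heyde \cite{Sen,Hey}, after which \eqref{SH} is named, asserts that a supercritical Galton--Watson process with finite mean always admits \emph{some} norming, even when the natural one fails. We prove a statement of this kind for Gaussian chaos. Under a homogeneity assumption on the covariance, there are constants $a_t$ such that $a_tM_t$ has a non-zero limit in probability if and only if
\[
\limsup_{|x-y|\to0}\ \frac{K(x,y)}{\ln(1/|x-y|)}\le 2d .
\]
The ratio need not converge, and it may exceed $2d$ by an amount that decays arbitrarily slowly. The cut-off need not have a martingale structure. The coupling constant may also tend to its critical value, from either side and at any speed, while the cut-off is removed. For homogeneous branching random walks this last fact was proved by Pain \cite{Pain}. The limit of subcritical chaos for \eqref{log} is treated in \cite{APS,PowR,Lac1}.

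The proof of the criterion uses no barrier estimate. Its starting point is a two-sided inequality (Proposition \ref{sandwich}): on a tree, the shape of the law of the free energy depends continuously on the coupling constant, uniformly in the variances. Critical convergence can then be read off from subcritical convergence. Several ideas are borrowed. The F-KPP recursion for the partition function is due to Derrida and Spohn \cite{DS}. Comparison of the steepness of fronts goes back to \cite{KPP}; see \cite{Bac} for its use with log-concave displacements and \cite{MZ} for fronts with time-dependent variance. Using a Laplace transform as a test function follows \cite{Hey,BK}. Bounding overlaps by perturbing the free energy comes from \cite{BoK,AZ}, and transferring a non-atomic limit by Gaussian comparison comes from \cite{JS}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{setup} describes the fields. The criterion is stated in Section \ref{renorm} and the norming constants are studied in Section \ref{norming}. Section \ref{sharp} shows that the homogeneity assumption is sharp. All proofs are in the appendix.

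\section{Setup}\label{setup}

\subsection{Notations}

We work on $D=[0,1]^d$ with the supremum norm $|\cdot|$, and set $b=2^d$. The partition of $D$ into $b^j$ dyadic cubes is $\cD_j$, and $I_j(x)\in\cD_j$ is the cube containing $x$. We write
\[
\ell(x,y)=\lfloor\log_2(1/|x-y|)\rfloor,\qquad \ell^\circ(x,y)=\sup\{j:I_j(x)=I_j(y)\}\le\ell(x,y).
\]
Gaussian fields are centered and measurable, with bounded covariance. For such a field $Y$, let $Y^{(j)}(x)$ be its average over $I_j(x)$, and let
\[
M[Y](dx)=e^{Y(x)-\frac12\E[Y(x)^2]}\,dx.
\]
For $Z\ge0$ we write $\|Z\|_q=\E[Z^q]^{1/q}$. The letter $G$ denotes a standard Gaussian variable independent of everything else.

\subsection{Assumptions}

Let $(X_n)_{n\ge1}$ be jointly Gaussian fields on $D$ with continuous covariances $K_n$, and let $M_n=M[X_n]$. We assume:
\begin{description}
\item[A.1] $\int_IX_n$ converges in $L^2$ for every dyadic cube $I$, and $K_n$ converges uniformly on $\{|x-y|\ge r\}$ for every $r>0$.
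\item[A.2] There is a constant $H$ such that, for all $n$,
\[
|K_n(x,y)-K_n(x',y')|\le H\quad\text{whenever}\quad 0<|x-y|\le|x'-y'|\le2|x-y|.
\]
\end{description}
We write $X$ for the family of limits of the $\int_IX_n$, and $X^{(j)}=\lim_nX_n^{(j)}$. The kernel $K=\lim_nK_n$ is continuous off the diagonal and is determined by the law of $X$.

The basic examples satisfy A.1 and
\begin{equation}\label{standard}
K_n(x,y)=F\Big(t_n\wedge\ln\frac1{|x-y|}\Big)+O(1),\qquad t_n\to\infty,\quad F\text{ Lipschitz},
\end{equation}
which implies A.2. They are of two kinds.
\begin{itemize}
\item White noise cut-offs with covariance $\int_0^{t_n}\sigma_s^2\,k(e^s(x-y))\,ds$. Here $\sigma$ is any bounded measurable function, and $k$ is a covariance function with $k(0)=1$, H\"older at $0$ and with polynomial decay. Then $F(s)=\int_0^s\sigma_u^2\,du$. The star-scale invariant kernels of \cite{DRSV2} correspond to $\sigma^2\equiv2d$.
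\item Convolutions at scale $e^{-t_n}$, by a bounded compactly supported probability density, of a field defined near $D$ with covariance $F(\ln\frac1{|x-y|})+g(x,y)$. Here $g$ is bounded and continuous off the diagonal.
\end{itemize}

\subsection{Variance profiles}

A \emph{profile} is a sequence $A=(A_j)_{j\ge0}$ with $A_0=0$ and increments $v_j=A_j-A_{j-1}\in[0,\Lambda]$, where $\Lambda\ge2\ln b$ is a fixed constant. It is \emph{finite} if it is eventually equal to a constant $A_\infty$. We define the stopped and shifted profiles by $(A|j)_i=A_{i\wedge j}$ and $(\tau_jA)_i=A_{j+i}-A_j$. A field $Y$ is \emph{of type $A$} if
\begin{equation}\label{type}
\E[Y(x)Y(y)]=A_{\ell(x,y)}+O(1)\qquad\text{on }D\times D.
\end{equation}
For a family of fields, the $O(1)$ is always understood to be uniform.

\begin{lemma}\label{profiles}
Under A.1 and A.2, with $\Lambda=H\vee2\ln b$, there are finite profiles $A^n$ and a profile $\bar A$ with the following properties. The field $X_n$ is of type $A^n$, the profile $\bar A$ depends only on $K$, and for every $j$ we have $A^n|j=\bar A|j$ for $n$ large.
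\end{lemma}

\section{Renormalization}\label{renorm}

\begin{theorem}\label{main}
Under A.1 and A.2, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $C$ such that $K_n(x,y)\le(2d+\eps)\ln\frac1{|x-y|}+C$ for all $n,x,y$.
\item[(ii)] There are constants $a_n>0$ such that $a_nM_n(D)$ converges in probability to a finite random variable which is not almost surely zero.
\end{enumerate}
Suppose that they hold, and take $a_n=1/\|M_n(D)\|_{1/2}$. Then there is a finite random measure $M$ such that, for every bounded Borel function $f$ and every $0<q<1$,
\[
\E\big[|a_nM_n(f)-M(f)|^q\big]\to0 .
\]
Almost surely, $M$ is atomless and has full support. It is a measurable function of $X$, and it is the same for all sequences with limit $X$ that satisfy A.1, A.2 and (i).
\end{theorem}

Applying the theorem to $\gamma_nX_n$, and reading off (i) from \eqref{standard}, we obtain:

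\begin{corollary}
Assume A.1 and \eqref{standard}, and define $\gamma_c\in(0,\infty]$ by $2d/\gamma_c^2=\limsup_{s\to\infty}F(s)/s$. Let $\gamma_n\to\gamma\in[0,\infty)$. The measures $M[\gamma_nX_n]$ admit a deterministic norming with a non-zero limit in probability if and only if $\gamma\le\gamma_c$. Up to a constant factor, the limit depends only on $\gamma X$.
\end{corollary}

In particular, all the kernels for which \cite[Section 2.6]{Lac2} finds a vanishing limit do have a critical chaos. In the setting of \cite{DRSV2}, comparison with \eqref{SH} shows that $M$ is a multiple of $M'$.

\section{The norming constants}\label{norming}

Let $A$ be a profile which is constant from $N$ on. Define $\lambda(A)>0$ by
\begin{equation}\label{rec}
\varphi_j(s)=e^{-s}\ \ (j\ge N),\qquad
\varphi_{j-1}(s)=\E\big[\varphi_j\big(b^{-1}s\,e^{\sqrt{v_j}G-v_j/2}\big)\big]^b,\qquad
\varphi_0(\lambda(A))=\tfrac12 .
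\end{equation}

\begin{proposition}\label{exact}
When (i) holds, $\lambda(A^n)\|M_n(D)\|_{1/2}$ converges in $(0,\infty)$. Thus $\lambda(A^n)$ is also a norming in Theorem \ref{main}.
\end{proposition}

For $c\in\R$, let $\theta(c)$ be the lowest Dirichlet eigenvalue on $(c,\infty)$ of the Ornstein--Uhlenbeck operator $f\mapsto-\frac12(f''-xf')$. The function $\theta$ increases continuously from $0$ to $\infty$, with $\theta(0)=\frac12$ and $\theta(1)=1$.

\begin{theorem}\label{growth}
Assume A.1 and \eqref{standard}, with $F$ nondecreasing and
\[
F(s)=2ds+(2c+o(1))(2ds)^\beta\qquad\text{as }s\to\infty.
\]
Let $a_n=1/\|M_n(D)\|_{1/2}$.
\begin{enumerate}
\item If $\beta=\frac12$ and $c\in\R$, then $a_n=t_n^{\theta(c)+o(1)}$.
\item If $\frac12<\beta<1$ and $c>0$, then $\ln a_n\sim\frac{c^2\beta^2}{2(2\beta-1)}(2dt_n)^{2\beta-1}$.
\end{enumerate}
\end{theorem}

\section{Sharpness and open questions}\label{sharp}

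Kahane's subcritical theorem needs only an upper bound on the covariance, so one may ask whether A.1 and (i) suffice. They do not, and A.2 cannot be relaxed by any unbounded factor.

\begin{theorem}\label{counter}
Let $\omega:(0,1]\to[1,\infty)$ be nonincreasing and unbounded. There is a sequence $(X_n)$ which satisfies A.1, (i), and A.2 with $H$ replaced by $C\omega(|x-y|)$, and which has the following property. If $a_nM_n$ converges in law as a random measure, for some constants $a_n>0$, then the limit is zero.
\end{theorem}

This example is not stationary. We do not know whether A.1 and (i) suffice for all stationary fields. We also leave open the size of the $o(1)$ in the exponent of Theorem \ref{growth}.

\appendix

\section{Auxiliary results}

We recall three classical results. The first is Kahane's interpolation formula \cite{Kah}.

\begin{lemma}\label{kahane}
Let $Y_0,Y_1$ be independent Gaussian fields with covariances $\Gamma_0,\Gamma_1$ on a finite measure space $(E,\sigma)$. Set $Y_s=\sqrt{1-s}\,Y_0+\sqrt s\,Y_1$ and $V_s=e^{Y_s-\E[Y_s^2]/2}\sigma$. Let $E_1,\dots,E_p$ have positive measure, and let $\Phi$ be smooth on $(0,\infty)^p$, with derivatives of polynomial growth at $0$ and $\infty$. Then
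\begin{equation}\label{interp}
\frac d{ds}\E\big[\Phi(V_s(E_1),\dots,V_s(E_p))\big]
=\frac12\sum_{i,k}\E\Big[\partial_i\partial_k\Phi\int_{E_i}\int_{E_k}(\Gamma_1-\Gamma_0)\,dV_s\,dV_s\Big].
\end{equation}
In particular, if $\Gamma_0\le\Gamma_1+h$ with $h\ge0$, then for $z>0$ and $0<q<1$,
\begin{equation}\label{comp}
\E\big[e^{-zV_0(E)}\big]\le\E\big[\exp\big(-ze^{\sqrt hG-h/2}V_1(E)\big)\big],\qquad
\|V_1(E)\|_q\le e^{h/2}\|V_0(E)\|_q .
\end{equation}
\end{lemma}

\begin{lemma}[Slepian]\label{slepian}
Let $(\zeta_i)$ and $(\zeta'_i)$ be Gaussian families with the same means and variances, the covariances of $\zeta'$ being larger. For nonincreasing functions $\phi_i:\R\to[0,1]$, we have $\E[\prod_i\phi_i(\zeta_i)]\le\E[\prod_i\phi_i(\zeta'_i)]$.
\end{lemma}

Let $Q_\xi$ be the quantile function of a real random variable $\xi$. The \emph{dispersive order} $\xi\preceq\xi'$ means that $Q_{\xi'}-Q_\xi$ is nondecreasing. It is unaffected by adding a constant to either variable.

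\begin{lemma}[Lewis--Thompson \cite{LT}; see also {\cite[Section 3.B]{SS}}]\label{disp}
If $\xi\preceq\xi'$, and $\zeta$ is independent of both and has a log-concave density, then $\xi+\zeta\preceq\xi'+\zeta$.
\end{lemma}

We also need the covariance of dyadic averages.

\begin{lemma}\label{average}
Let $\ell_*$ be $\ell$ or $\ell^\circ$. Suppose that $\E[Y(x)Y(y)]=h_{\ell_*(x,y)}+O(1)$ for $x\ne y$, where the sequence $h$ has bounded increments. Then, uniformly in $j,x,y$, both $\E[Y(x)Y^{(j)}(y)]$ and $\E[Y^{(j)}(x)Y^{(j)}(y)]$ equal $h_{\ell_*(x,y)\wedge j}+O(1)$.
\end{lemma}

\begin{proof}
It suffices to bound the average of $|\ell_*(x,z)-\ell_*(x,y)\wedge j|$ over $z\in I_j(y)$, and to use this bound once or twice. Take $\ell_*=\ell$. If $|x-y|\ge2^{1-j}$, the difference is at most $1$. Otherwise $\ell(x,y)\ge j-1$ and $\ell(x,z)\ge j-2$, and the proportion of $z$ with $\ell(x,z)\ge j+i$ is at most $b^{1-i}$. For $\ell^\circ$, the difference vanishes if $x\notin I_j(y)$ and has a geometric tail otherwise.
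\end{proof}

\begin{proof}[Proof of Lemma \ref{profiles}]
Let $h^n_j=K_n(0,(2^{-j},0,\dots,0))$. By A.2, $|h^n_{j+1}-h^n_j|\le H$ and $|K_n-h^n_\ell|\le H$ off the diagonal. So $X_n^{(j)}$ has variance $h^n_j+O(1)$. For $i\le j$, each value of $X_n^{(i)}$ is an average of values of $X_n^{(j)}$, whence $h^n_i\le h^n_j+O(1)$. Since $h^n_0$ converges, $X_n$ is of type $(\max_{i\le j}h^n_i-h^n_0)_j$, the diagonal being covered by continuity. This profile is bounded. By A.1 it converges pointwise to a profile $\bar A$ determined by $K$.

Choose $j_n\to\infty$ such that it is within $1$ of $\bar A$ on $[0,j_n]$. Replace its first $j_n$ increments by those of $\bar A$, and stop it beyond $j_n$ once it is within $1$ of its limit. This gives $A^n$.
\end{proof}

\section{Proofs of Section \ref{renorm}}

Fix a nonnegative sequence $\eta_j\to0$, and let $\cA$ be the class of finite profiles with
\[
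A_j\le(2\ln b+\eta_j)\,j\quad\text{for all }j.
\]
Condition (i) says exactly that all the $A^n$ lie in one such class, which then also contains every $\bar A|j$. Constants $c,C>0$ may depend on $d$, $\Lambda$, $\eta$ and the bound in \eqref{type}, but not on $A\in\cA$. The proof that (i) is sufficient has four steps.
\begin{enumerate}
\item We show that the suitably centered solution of \eqref{rec} converges.
\item We bound the moments of every field of type $A$, and deduce that no small cube carries a significant mass.
\item We prove convergence for one convenient field, made of independent layers.
\item We replace the fine scales of $X_n$ by those of this field.
\end{enumerate}

\subsection{The hierarchical field}

Let $(g_I)$ be independent standard Gaussian variables indexed by the dyadic cubes, and let $\cG_j$ be generated by the first $j$ generations. For a finite profile $A$, the field $T^A(x)=\sum_{j\ge1}\sqrt{v_j}\,g_{I_j(x)}$ has covariance $A_{\ell^\circ}$. Set $Z^A=M[T^A](D)$. For $I\in\cD_j$, let $y_I$ be the value of $T^{A|j}-A_j/2-j\ln b$ on $I$. Then
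\begin{equation}\label{branch}
M[T^A](I)=e^{y_I}Z_I,\qquad I\in\cD_j,
\end{equation}
where the $Z_I$ are independent copies of $Z^{\tau_jA}$, independent of $\cG_j$. Hence $\varphi_j$ in \eqref{rec} is the Laplace transform of $Z^{\tau_jA}$.

Let $\mathbf e$ be an independent standard exponential variable, and put $\xi^A=\ln(\mathbf e/Z^A)$. The median of $\xi^A$ is $\ln\lambda(A)$, and the distribution function of $\xi^{\tau_jA}-\ln\lambda(A)$ is
\[
u_j(y)=u_j^A(y)=1-\varphi_j(\lambda(A)e^y).
\]

\begin{proposition}\label{sandwich}
For every finite profile $A$, the variable $\xi^A$ has a log-concave density, and
\[
\xi^{\alpha^2A}\preceq\xi^A\preceq\alpha^{-1}\xi^{\alpha^2A}\qquad\text{for }0<\alpha\le1 .
\]
\end{proposition}

\begin{proof}
We use induction on the index from which $A$ is constant. If $A=0$, then $\xi^A=\ln\mathbf e$ has density $e^{y-e^y}$ and the claim is clear.

In general, let $\xi=\xi^{\tau_1A}$, $\xi_\alpha=\xi^{\alpha^2\tau_1A}$ and $\zeta=\sqrt{v_1}G$. A minimum of independent exponential variables is exponential, with the sum of their rates. So by \eqref{branch}, up to additive constants, $\xi^A$ is distributed as the minimum of $b$ independent copies of $\xi+\zeta$, and $\xi^{\alpha^2A}$ as the minimum of $b$ independent copies of $\xi_\alpha+\alpha\zeta$. The induction hypothesis and three applications of Lemma \ref{disp} give
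\[
\xi_\alpha+\alpha\zeta\ \preceq\ \xi+\alpha\zeta\ \preceq\ \xi+\zeta\ \preceq\ \alpha^{-1}\xi_\alpha+\zeta=\alpha^{-1}(\xi_\alpha+\alpha\zeta).
\]
The middle step uses $\alpha\zeta\preceq\zeta$ and the log-concavity of the density of $\xi$. (If $v_1=0$, the induction hypothesis suffices.)

Taking the minimum of $b$ copies replaces $Q(p)$ by $Q(1-(1-p)^{1/b})$, so it preserves the order. It replaces a density $h$ by $bh(y)(\int_y^\infty h)^{b-1}$, so it preserves log-concavity, as does Gaussian convolution.
\end{proof}

We combine this with the following standard subcritical estimate.

\begin{lemma}\label{sub}
Fix $0<\alpha<1$. The laws of $\ln Z^{\alpha^2A}$, $A\in\cA$, are tight. They converge along every pointwise convergent sequence of elements of $\cA$.
\end{lemma}

\begin{proof}
Take $p\in(1,2]$ with $p\alpha^2<1$. Given $\cG_j$, the increment $Z^{\alpha^2A|(j+1)}-Z^{\alpha^2A|j}$ is a sum of $b^j$ independent centered terms. By the von Bahr--Esseen inequality, its $p$-th absolute moment is at most
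\[
Cb^{j(1-p)}e^{p(p-1)\alpha^2A_j/2}\le C_\alpha e^{-c_\alpha j}.
\]
So if $A^n\to A$ pointwise, $Z^{\alpha^2A^n}$ converges in $L^p$ to $\lim_jZ^{\alpha^2A|j}$. This limit has mean one, and its positivity is a tail event for the $g_I$. It is therefore almost surely positive. Tightness follows because every sequence in $\cA$ has a pointwise convergent subsequence.
\end{proof}

\begin{lemma}\label{tree}
Let $A\in\cA$, $j\ge0$, $0<q<1$ and $\eps>0$.
\begin{enumerate}
\item[(a)] $u_j'\ge c\,u_j(1-u_j)$.
\item[(b)] $\frac12\le\E[(\lambda(A)Z^A)^q]\le C_q$.
\item[(c)] $\lambda(A)\|Z^{\tau_jA}\|_q\le C_q\lambda(A|j)\le C_{q,\eps}e^{\eps j}$.
\item[(d)] If $A^n\in\cA$ converges pointwise, then $u_j^{A^n}$ converges uniformly on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $\alpha^2=(\ln b)/\Lambda$, the profile $\alpha^2\tau_jA$ is half of an element of $\cA$. By Lemma \ref{sub} and Proposition \ref{sandwich}, the interquartile range of $\xi^{\tau_jA}$ is bounded. Hence $u_j'\circ u_j^{-1}\ge c$ at some point of $[\frac14,\frac34]$. This function is nonnegative on $(0,1)$. It is also concave, since its derivative is $(\ln u_j')'\circ u_j^{-1}$. So its value at $p$ is at least $cp(1-p)$.

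(b) The lower bound follows from $z^q\ge1-e^{-z}$. For the upper bound take $\alpha\in(q,1)$. For $p\le\frac12$, Proposition \ref{sandwich} gives
\[
\ln\lambda(A)-Q_{\xi^A}(p)\le\alpha^{-1}\big(\ln\lambda(\alpha^2A)-Q_{\xi^{\alpha^2A}}(p)\big).
\]
Multiply by $q$, exponentiate and integrate in $p$. As $\E[(Z^{\alpha^2A})^{q/\alpha}]\le1$, we get
\[
\E[\mathbf e^{-q}]\,\E[(\lambda(A)Z^A)^q]\le\tfrac12+\E[\mathbf e^{-q/\alpha}]\,\lambda(\alpha^2A)^{q/\alpha},
\]
which is bounded by Lemma \ref{sub}.

(c) By \eqref{branch} and concavity of $z^q$, we have $\|Z^A\|_q\ge\|Z^{A|j}\|_q\|Z^{\tau_jA}\|_q$. With (b), this is the first inequality. By \eqref{comp} and Lemma \ref{sub},
\[
\|Z^{A|j}\|_q\ge e^{-(1-\alpha^2)\Lambda j/2}\|Z^{\alpha^2A|j}\|_q\ge c_{\alpha,q}\,e^{-(1-\alpha^2)\Lambda j/2}.
\]
Take $\alpha$ close to $1$ and use (b) again.

(d) Fix $0<p<p'<1$ and let $\Delta^n_\alpha=Q_{\xi^{\alpha^2A^n}}(p')-Q_{\xi^{\alpha^2A^n}}(p)$. For $\alpha<1$, Lemma \ref{sub} shows that $\xi^{\alpha^2A^n}$ converges in law, and the limit has a continuous, strictly increasing distribution function. So $\Delta^n_\alpha$ converges in $(0,\infty)$. By Proposition \ref{sandwich},
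\[
\Delta^n_\alpha\le\Delta^n_1\le\alpha^{-1}\Delta^n_\alpha .
\]
Letting $\alpha\uparrow1$, we see that $\Delta^n_1$ converges in $(0,\infty)$. Thus $\xi^{A^n}-\ln\lambda(A^n)$ converges to a law without atoms.

The same holds for $\xi^{\tau_jA^n}-\ln\lambda(\tau_jA^n)$, since the $\tau_jA^n$ lie in a class of the same form as $\cA$. Applying $j$ steps of the recursion, $\xi^{A^n}-\ln\lambda(\tau_jA^n)$ converges in law as well. Therefore the difference $\ln\lambda(A^n)-\ln\lambda(\tau_jA^n)$ converges. So $\xi^{\tau_jA^n}-\ln\lambda(A^n)$ converges to a law without atoms, which proves (d).
\end{proof}

Let $\zeta_j=\sqrt{v_{j+1}}G-v_{j+1}/2-\ln b$ and $w_j(y)=\E[u_{j+1}(y+\zeta_j)]$. The recursion \eqref{rec} reads $u_j=1-(1-w_j)^b$. Hence $w_j\le u_j\le bw_j$, and
\begin{equation}\label{kappa}
\kappa_j:=\frac{u_j}{bw_j}=\frac1b\sum_{i=0}^{b-1}(1-w_j)^i
\quad\text{satisfies}\quad \kappa_j\ge\frac1b,\qquad \frac{u_j}{2b}\le1-\kappa_j\le u_j .
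\end{equation}
Concavity of $1-\varphi_j$ gives $u_j(y+h)\le e^{|h|}u_j(y)$. Consequently
\begin{equation}\label{square}
\E[u_{j+1}(y+\zeta_j)^2]\le Cu_{j+1}(y)^2\le C'w_j(y)^2\le C'u_j(y)^2 .
\end{equation}

\subsection{The layered field and moment estimates}

Let $(\chi_j)_{j\ge1}$ be independent continuous stationary Gaussian fields with covariances $\prod_{i=1}^d(1-2^j|x_i-y_i|)_+$, and let $\cF_j=\sigma(\chi_1,\dots,\chi_j)$. The covariance of $\chi_j$ vanishes for $j>\ell(x,y)$, and is at least $1-d2^{j-\ell(x,y)}$ otherwise. So the covariance of
\[
R^A=\sum_{j\ge1}\sqrt{v_j}\,\chi_j
\]
lies between $A_\ell-2d\Lambda$ and $A_\ell$. Set $y_j(x)=R^{A|j}(x)-A_j/2-j\ln b$.

Let $\phi:D\to[0,1]$ be $\cF_j$-measurable and let $U=b^{j+1}\int_D\phi\,u_{j+1}(y_{j+1})\,dx$. Values of $\chi_{j+1}$ at distance at least $2^{-j-1}$ are independent. The Cauchy--Schwarz inequality and \eqref{square} therefore give
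\begin{equation}\label{step}
\E[U|\cF_j]=b^j\int_D\phi\,bw_j(y_j)\,dx,\qquad
\mathrm{Var}(U|\cF_j)\le Cb^j\int_D\phi^2u_j(y_j)^2\,dx .
\end{equation}

\begin{lemma}\label{moments}
If $Y$ is of type $A\in\cA$ and $V=\lambda(A)M[Y]$, then $\|V(D)\|_{1/2}\ge c$, and $\|V(D)\|_q\le C_q$ for $0<q<1$.
\end{lemma}

\begin{proof}
Since $\ell^\circ\le\ell$, the upper bound follows from \eqref{comp} and Lemma \ref{tree}(b). For the lower bound, \eqref{comp} allows us to take $Y=R^A$. Put $\rho_j(x)=\prod_{i<j}\kappa_i(y_i(x))$. By \eqref{step},
\begin{equation}\label{mart}
\widetilde L_j=b^j\int_D\rho_j\,u_j(y_j)\,dx\quad\text{is a martingale with mean }u_0(0)=\tfrac12 .
\end{equation}
The second moment of $\widetilde L_{j+1}-\widetilde L_j$ is at most $Cb^j\E[\rho_j^2u_j(y_j)^2]$, where the fields are evaluated at any fixed point. Let $m_j=b^j\E[\rho_j^2u_j(y_j)]$. Conditioning on $\cF_j$ gives $m_{j+1}=b^j\E[\rho_j^2\kappa_j(y_j)u_j(y_j)]$. So by \eqref{kappa},
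\[
b^j\E[\rho_j^2u_j(y_j)^2]\le2b\,(m_j-m_{j+1}).
\]
The sum telescopes, and $\E[\widetilde L_j^2]\le C$. For $j$ large, $\widetilde L_j\le V(D)$, because $u_j(y)\le\lambda(A)e^y$. We conclude with H\"older's inequality in the form
\begin{equation}\label{holder}
\|Z\|_{1/2}\ge\E[Z]^3/\E[Z^2].\qedhere
\end{equation}
\end{proof}

\subsection{Absence of atoms}

\begin{proposition}\label{atoms}
Let $A\in\cA$, let $Y$ be either $T^A$ or a field of type $A$, and let $V=\lambda(A)M[Y]$. Then $\sum_{I\in\cD_S}V(I)^2\to0$ in probability as $S\to\infty$, uniformly in $A$ and $Y$.
\end{proposition}

\begin{proof}
Let $\ell_*=\ell^\circ$ in the first case and $\ell_*=\ell$ in the second. The sum is at most $V^{\otimes2}(\ell_*\ge S)$. Let $m\le\infty$ be the first $j\ge S$ with $A_j>\frac14j\ln b$. We treat the scales before and after $m$ separately.

\emph{Scales $S\le j<m$.} The set $\{\ell_*=j\}$ is covered by $Cb^j$ products $I\times I'$ of distinct cubes of $\cD_{j+3}$, on each of which $\ell_*\le j+1$. For such a pair, interpolate between $Y$ and the field obtained by making its restrictions to $I$ and $I'$ independent. By \eqref{interp}, the logarithmic derivative of $\E[V_s(I)^{3/4}V_s(I')^{3/4}]$ in the direction of $Y$ is at most $A_j+C$. Hence
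\[
\E[V(I)^{3/4}V(I')^{3/4}]\le Ce^{A_j}\,\E[V(I)^{3/4}]\,\E[V(I')^{3/4}].
\]
Comparing $Y$ with $T^A-T^{A|(j+3)}$ by \eqref{comp}, and using Lemma \ref{tree}(c), we get $\|V(I)\|_{3/4}\le C_\eps b^{-j}e^{\eps j}$. For $\eps$ small, subadditivity gives
\[
\E\big[V^{\otimes2}(\ell_*=j)^{3/4}\big]\le C_\eps\, b^j\,b^{j/4}\,(b^{-j}e^{\eps j})^{3/2}\le Cb^{-j/8}.
\]
Thus $V^{\otimes2}(S\le\ell_*<m)\to0$ in probability, uniformly. This concludes the proof if $m=\infty$, since the diagonal is a null set.

\emph{Scales $j\ge m$.} Let $W=Y^{(m)}$ and $\delta\in[0,1]$. By Lemma \ref{average}, the covariance of $Y-\delta W$ is
\[
A_{\ell_*}-(2\delta-\delta^2)A_{\ell_*\wedge m}+O(1)\ \ge\ A_{\ell^\circ}-A_{\ell^\circ\wedge m}-C .
\]
We compare it with $T^A-T^{A|m}$, whose total mass is the mean of $b^m$ copies of $Z^{\tau_mA}$. By subadditivity, and Lemma \ref{tree}(c) with $q$ close to $1$, we have for every $\eps>0$
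\begin{equation}\label{upper}
\lambda(A)\|M[Y-\delta W](D)\|_{1/2}\le Cb^{m(1/q-1)}\lambda(A)\|Z^{\tau_mA}\|_q\le C_\eps e^{\eps m}.
\end{equation}

We now bound the same quantity from below. Let $\E^*$ be the expectation for the law proportional to $V(D)^{1/2}d\P$, with $x,x'$ sampled independently from $V/V(D)$. Let $p$ be the probability that $\ell_*(x,x')\ge m$ under this law. Gaussian integration by parts and Lemma \ref{average} give
\[
\E^*[W(x)]=A_m-\tfrac12\E^*[A_{\ell_*(x,x')\wedge m}]+O(1)\le(1-p/2)A_m+C .
\]
The density of $M[Y-\delta W]$ with respect to $M[Y]$ is $\exp(-\delta W+(\delta-\delta^2/2)A_m+O(1))$. By Jensen's inequality, the left side of \eqref{upper} is therefore at least
\[
c\,\|V(D)\|_{1/2}\exp\big((\delta-\delta^2/2)A_m-\delta\E^*[W(x)]\big)\ \ge\ c'\exp\big(\tfrac12\delta(p-\delta)A_m\big).
\]
Here we used Lemma \ref{moments}, or Lemma \ref{tree}(b) if $Y=T^A$. Take $\delta=p/2$. As $A_m>\frac14m\ln b$, we obtain $p^2\le C\eps+C_\eps/S$ for every $\eps>0$. Thus
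\[
\E\big[V(D)^{-3/2}\,V^{\otimes2}(\ell_*\ge m)\big]=p\,\E[V(D)^{1/2}]\to0
\]
uniformly. Since $V(D)$ is tight, the result follows.
\end{proof}

\subsection{Convergence for the layered field}

For random finite measures, set $\mathbf d(\mu,\mu')=\sup_f\E[1\wedge|\mu(f)-\mu'(f)|]$, where $f$ ranges over the deterministic Borel functions from $D$ to $[0,1]$.

\begin{proposition}\label{layered}
If $A^n\in\cA$ converges pointwise, then $\lambda(A^n)M[R^{A^n}]$ is a Cauchy sequence for $\mathbf d$.
\end{proposition}

\begin{proof}
For $A\in\cA$, define
\[
\Delta_j=b^j\int_Du_j(y_j)^2\,dx,\qquad J_S=\sum_{j\ge S}\Delta_j,\qquad J^\circ_S=\sum_{j\ge S}\sum_{I\in\cD_j}u_j(y_I)^2 .
\]
In this proof, limits as $S\to\infty$ are uniform in $A\in\cA$.

\emph{Step 1: $J_S^\circ\to0$ in probability.} Let $V=\lambda(A)M[T^A]$ and $\Sigma_j=\sum_{I\in\cD_j}V(I)^2$. Then $\Sigma_j-\Sigma_{j+1}$ is the sum of $V(I')V(I'')$ over ordered pairs of distinct cubes of $\cD_{j+1}$ with the same parent. Given $\cG_j$, the masses of the cubes of $\cD_{j+1}$ are independent. For a child $I'$ of $I$,
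\[
\E[e^{-V(I')}|\cG_j]=1-w_j(y_I),\qquad \E[V(I')e^{-V(I')}|\cG_j]=w_j'(y_I).
\]
Therefore
\[
\E\big[e^{-V(D)}(\Sigma_j-\Sigma_{j+1})\big]=b(b-1)\,\E\Big[e^{-V(D)}\sum_{I\in\cD_j}\Big(\frac{w_j'(y_I)}{1-w_j(y_I)}\Big)^2\Big].
\]
By Lemma \ref{tree}(a), $bw_j'/(1-w_j)=u_j'/(1-u_j)\ge cu_j$. Summing over $j\ge S$ gives $\E[e^{-V(D)}J_S^\circ]\le C\E[e^{-V(D)}\Sigma_S]$. The right side tends to $0$ by Proposition \ref{atoms}, since $e^{-V(D)}\Sigma_S\le1$. As $V(D)$ is tight, the claim follows.

\emph{Step 2: $J_S\to0$ in probability.} Choose a point $x_I$ in each cube $I\in\cD_j$, $j\ge S$. Let $h=\sqrt{2d\Lambda}$, and let $G_I$ be independent copies of $G$. The families
\[
(y_I+hG_I)_I\qquad\text{and}\qquad(y_j(x_I)+hG)_I
\]
have the same means and variances. If the smallest dyadic cube containing two distinct cubes has generation $i$, the corresponding covariance is $A_i$ in the first family and at least $A_i$ in the second. Apply Lemma \ref{slepian} with $\phi_I=e^{-u_j^2}$.

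By Jensen's inequality in the $G_I$, and since $\E[u_j(y+hG)^2]\le Cu_j(y)^2$, the smaller side is at least $\E[e^{-CJ_S^\circ}]$. Average the larger side over independent uniform choices of the $x_I$. Since $e^{-z}\le1-z/2$ on $[0,1]$ and $u_j$ is increasing, the averaged product is at most $e^{-J_S/2}$ on $\{G\ge0\}$. Hence
\[
\E[e^{-CJ_S^\circ}]\le\tfrac12+\tfrac12\E[e^{-J_S/2}],
\]
and Step 1 gives the claim.

\emph{Step 3: conclusion.} Let $L^A_j(dx)=b^ju_j(y_j(x))\,dx$ and $0\le f\le1$. For $j$ large we have $u_j(y)=1-\exp(-\lambda(A)e^y)$, so $L^A_j(f)\to\lambda(A)M[R^A](f)$ as $j\to\infty$. By \eqref{step} and \eqref{kappa}, the increment $L^A_{j+1}(f)-L^A_j(f)$ has conditional mean in $[0,b\Delta_j]$ and conditional variance at most $C\Delta_j$.

Let $\nu$ be the first $j\ge S$ with $\Delta_S+\dots+\Delta_j>\eps$. This is a stopping time, and $\E|L^A_{j\wedge\nu}(f)-L^A_S(f)|\le b\eps+C\sqrt\eps$ for $j\ge S$. Letting $j\to\infty$,
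\[
\mathbf d\big(\lambda(A)M[R^A],L^A_S\big)\le\P(J_S>\eps)+b\eps+C\sqrt\eps .
\]
So the left side tends to $0$ as $S\to\infty$, uniformly in $A$. For fixed $S$, the sequence $L_S^{A^n}$ is Cauchy by Lemma \ref{tree}(d).
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}\label{suff}

Assume (i). We first show that
\begin{equation}\label{goal}
\lim_{j\to\infty}\limsup_{n\to\infty}\ \mathbf d\big(\lambda(A^n)M[X_n],\,\lambda(\bar A|j)M[X_n^{(j)}]\big)=0 .
\end{equation}
Take $S\le j$, and $n$ so large that $A^n|j=\bar A|j$. We regard the following pairs as fields on two copies of $D$, the layers being independent of $X$:
\[
Y_0=\big(X_n,\ X_n^{(j)}\big),\qquad
Y_1=\big(X^{(S)}+R^{A^n}-R^{\bar A|S},\ X^{(S)}+R^{\bar A|j}-R^{\bar A|S}\big).
\]
By Lemma \ref{average}, in both pairs the first component is of type $A^n$, the second is of type $\bar A|j$, and the cross-covariance is $\bar A_{\ell\wedge j}+O(1)$. These bounds are uniform in $S,j,n$. So the covariances satisfy $|\Gamma_1-\Gamma_0|\le C$, and the components keep their types along the interpolation between independent copies of $Y_0$ and $Y_1$.

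Fix $0\le f\le1$. For a pair $Y=(Y',Y'')$, write
\[
m'=\lambda(A^n)M[Y'](f),\qquad m''=\lambda(\bar A|j)M[Y''](f),\qquad \Theta(Y)=\E[(e^{-m'}-e^{-m''})^2].
\]
Expand the square, and apply \eqref{interp} with $\Phi(z)=e^{-z}$ to each of the total masses $2m'$, $m'+m''$ and $2m''$. Let $V_s$ be the corresponding measure on the two copies of $D$. Since $ze^{-z}\le1$ and $z^2e^{-z}\le1$, for every $r>0$ the derivative is at most, in absolute value,
\begin{equation}\label{error}
\sup_{|x-y|\ge r}|\Gamma_1-\Gamma_0|+C\,\E\Big[1\wedge\sup_xV_s\big(\{y:|x-y|<r\}\big)\Big].
\end{equation}
A ball of radius $2^{-i}$ meets at most $3^d$ cubes of $\cD_i$. So given $\eps>0$, Proposition \ref{atoms} provides $r$ such that the second term is at most $\eps$, whatever $s,S,j,n,f$.

Suppose that $2^{-S}\le r/4$ and $|x-y|\ge r$. Then each entry of $\Gamma_1$ is the average of $K$ over $I_S(x)\times I_S(y)$, and each entry of $\Gamma_0$ is an average of values of $K_n$ on that set. By A.1 and the continuity of $K$, we can fix $S$ so that the first term of \eqref{error} is at most $\eps$ for $j\ge S$ and $n$ large. Thus $|\Theta(Y_0)-\Theta(Y_1)|\le8\eps$.

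For the pair $Y_1$, we have
\[
m'=\lambda(A^n)M[R^{A^n}](f\psi),\qquad m''=\lambda(\bar A|j)M[R^{\bar A|j}](f\psi),
\]
where $\psi=dM[X^{(S)}]/dM[R^{\bar A|S}]$. The random function $\psi$ does not depend on $n$ or $j$, and it is almost surely a uniform limit of dyadic step functions. The total masses are tight by Lemma \ref{moments}. Proposition \ref{layered}, applied to the sequence obtained by interlacing $(A^n)$ and $(\bar A|j)$, therefore gives $\Theta(Y_1)\to0$ as $n,j\to\infty$, uniformly in $f$. Hence $\lim_j\limsup_n\sup_f\Theta(Y_0)=0$. By tightness again, this is \eqref{goal}.

\emph{Convergence and uniqueness.} Let $\mu_j=\lambda(\bar A|j)M[X^{(j)}]$. By A.1, \eqref{goal} remains true with $\mu_j$ as its second argument. Consequently $\lambda(A^n)M_n(f)$ and $\mu_j(f)$ converge in probability to a common limit, uniformly in $0\le f\le1$. For continuous $f$, these limits define a finite random measure $\mu$. By uniformity, the limit is continuous in probability under bounded pointwise convergence of $f$. The monotone class theorem then shows that it equals $\mu(f)$ for every bounded Borel $f$.

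By Lemma \ref{moments}, the convergence holds in $L^q$ for $0<q<1$, and
\begin{equation}\label{ratio}
\lambda(A^n)\|M_n(D)\|_{1/2}\to\|\mu(D)\|_{1/2}\in(0,\infty).
\end{equation}
We set $M=\mu/\|\mu(D)\|_{1/2}$. The measures $\mu_j$ depend only on $X$, hence so does $M$.

\emph{Atoms and support.} By Proposition \ref{atoms}, $\sum_{I\in\cD_S}\mu(I)^2\to0$ in probability, so $\mu$ has no atoms.

For a dyadic cube $I$, let $\tilde\mu(I)$ be the limit in probability of $\lambda(A^n)M[R^{A^n}](I)$. For $n$ large, removing the first $S$ layers multiplies these measures by a positive continuous density which does not depend on $n$. So $\{\tilde\mu(I)>0\}$ is a tail event for $(\chi_j)$. By stationarity, its probability is the same for all cubes of a given generation. Since $\|\tilde\mu(D)\|_{1/2}>0$ by Lemma \ref{moments}, this probability is $1$. Passing to the limit in \eqref{comp} gives
\[
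\E[e^{-z\mu(I)}]\le\E\big[\exp\big(-ze^{\sqrt CG-C/2}\tilde\mu(I)\big)\big].
\]
Letting $z\to\infty$, we find that $\mu(I)>0$ almost surely.\qed

\subsection{Proof of Theorem \ref{main}: necessity}

Suppose that (ii) holds and (i) fails. Each $A^n$ is bounded, and $A^n_m\le\Lambda m$. So there are $\eps>0$ and a sequence of pairs $(n,m)$, with both indices tending to infinity, such that
\[
v:=A^n_m\ge2(1+2\eps)^2\,m\ln b .
\]
All limits are taken along this sequence. Put $V=a_nM_n$, $Z=V(D)$, $W=X_n^{(m)}$ and $\Gamma(x,y)=\E[W(x)X_n(y)]$. By Lemma \ref{average}, $\Gamma(x,x)$ and $\E[W(x)^2]$ equal $v+O(1)$, and eventually $|\Gamma|\le2v$.

The field $W$ takes $b^m$ values, so a union bound gives $\E[(\max W-v/(1+\eps))_+]\to0$. By Gaussian integration by parts,
\begin{equation}\label{positive}
\frac2v\,\E\Big[e^{-2Z}\iint\Gamma\,dV\,dV\Big]=\frac1v\,\E\Big[e^{-2Z}\int\big(\Gamma(x,x)-W(x)\big)V(dx)\Big]\ge\frac{\eps\,\E[Ze^{-2Z}]}{1+\eps}-o(1).
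\end{equation}
By (ii), the right side has a positive limit. We show that the left side tends to $0$.

Realize the fields by an isonormal process on a Hilbert space $\mathcal H$, and let $\mathbf x_x,\mathbf w_x\in\mathcal H$ represent $X_n(x)$ and $W(x)$. Let $\nabla$ be the Malliavin derivative and $\delta$ its adjoint. For $U\in\mathbb D^{1,2}(\mathcal H)$, one has \cite[Proposition 1.3.1]{Nua}
\[
\E[\delta(U)^2]=\E[\|U\|^2]+\E[\mathrm{Tr}(\nabla U\circ\nabla U)].
\]
Take $U=v^{-1}e^{-Z}\int\mathbf w_x\,V(dx)$, so that $\|U\|\le Cv^{-1/2}$. With $\mathbf z_x=\mathbf x_x-\int\mathbf x_y\,V(dy)$, we have $\nabla U=v^{-1}e^{-Z}\int\mathbf z_x\otimes\mathbf w_x\,V(dx)$. Hence
\[
\mathrm{Tr}(\nabla U\circ\nabla U)=\frac{e^{-2Z}}{v^2}\iint\langle\mathbf z_x,\mathbf w_y\rangle\langle\mathbf z_y,\mathbf w_x\rangle\,V(dx)V(dy)\le4e^{-2Z}Z^2(1+Z)^2\le C .
\]
So $\delta(U)$ is bounded in $L^2$. For every fixed smooth cylindrical variable $\Phi$, we have $\E[\Phi\,\delta(U)]=\E\langle\nabla\Phi,U\rangle\to0$. Thus $\delta(U)\to0$ weakly in $L^2$. By (ii), $e^{-Z}$ converges strongly in $L^2$. Therefore
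\[
\frac1v\,\E\Big[e^{-2Z}\iint\Gamma\,dV\,dV\Big]=-\E\langle\nabla e^{-Z},U\rangle=-\E[e^{-Z}\delta(U)]\to0,
\]
which contradicts \eqref{positive}.\qed

\section{Proofs of Section \ref{norming}}

Proposition \ref{exact} is \eqref{ratio}. We turn to Theorem \ref{growth}; here $c$ is the parameter of that statement. Let $\Psi_c(t)=\theta(c)\ln t$ in the first case, and $\Psi_c(t)=\frac{c^2\beta^2}{2(2\beta-1)}t^{2\beta-1}$ in the second. For a Brownian motion $B$ and any $C>0$,
\begin{equation}\label{BM}
-\ln\P\big(B_s\le C-cs^\beta\text{ for all }s\le t\big)\sim\Psi_c(t).
\end{equation}
For $\beta=\frac12$ this is the classical estimate for square-root boundaries \cite{Nov,Uch}; see also \cite{DHSW}.

For $\beta>\frac12$, let $g(s)=cs^\beta$, so that $\Psi=\Psi_c(t)=\frac12\int_0^tg'^2$. By the Cameron--Martin formula, the probability equals $e^{-\Psi}\E[e^{\int_0^tg'dB};\sup_{[0,t]}B\le C]$. This is at least $e^{-\Psi-o(\Psi)}$, because $\P(\int_0^tg'dB<-\Psi^{2/3})=o(t^{-1/2})$. Conversely, the Gaussian variable
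\[
\int_0^tg'(s\vee1)\,dB_s=g'(t)B_t+\int_1^t|g''(s)|B_s\,ds
\]
has variance $2\Psi+O(1)$, and is at most $-2\Psi+O(1)$ on the event. This proves \eqref{BM}.

\begin{proof}[Proof of Theorem \ref{growth}]
Let $A_j=F(j\ln2)-F(0)$ and $\lambda_N=\lambda(A|N)$. By Lemma \ref{moments}, $a_n$ is within constant factors of $\lambda_N$ for $N=\lfloor t_n/\ln2\rfloor$. So we must show that $\ln\lambda_N\sim\Psi_c(A_N)$.

Under the tilt $b^Ne^{y_N(x)}$, the sequence $(y_j(x))_{j\le N}$ has the law of
\[
\hat y_j=B_{A_j}+A_j/2-j\ln b=B_{A_j}+(c+o(1))A_j^\beta .
\]
The same holds along a branch of the hierarchical field. Fix a small $\eps>0$, and let $E_N$ be the event that $B_s\le1-(c+\eps)s^\beta$ on $[0,A_N]$. Choose $C_0\ge\ln4$, independent of $N$, such that $E_N$ implies $\max_{j\le N}\hat y_j\le C_0$. Set $\pi_N=\P(\max_{j\le N}\hat y_j\le C_0)$.

Let $\widetilde Z$ be the sum of $e^{y_I}$ over the cubes $I\in\cD_N$ such that $y_{I'}\le C_0$ for every dyadic $I'\supseteq I$. Then $\E[\widetilde Z]=\pi_N$. Sorting pairs of cubes by their last common ancestor gives $\E[\widetilde Z^2]\le e^{C_0}(N+1)$.

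\emph{Lower bound.} By Doob's inequality for $\sum_{I\in\cD_j}e^{y_I}$, we have $\widetilde Z=Z^{A|N}$ with probability at least $\frac34$. Hence $\frac12=\E[1-e^{-\lambda_NZ^{A|N}}]\le\frac14+\lambda_N\pi_N$. The bridges of $B$ between the times $A_j$ are independent of $(B_{A_j})_j$. For $C$ large, with probability at least $\frac12$, the $j$-th bridge stays below $C\ln(j+2)$ for every $j$. Therefore
\[
\pi_N\le2\,\P\big(B_s\le C_\eps-(c-\eps)s^\beta\text{ for all }s\le A_N\big),
\]
and $\ln\lambda_N\ge(1+o(1))\Psi_{c-\eps}(A_N)$.

\emph{Upper bound.} By \eqref{holder} and Lemma \ref{tree}(b), $\lambda_N\le C_\eps N\pi_N^{-3}\le C_\eps N\P(E_N)^{-3}$. So $\ln\lambda_N=o(N^\beta)$. After increasing $C_\eps$, the event $E_N$ thus implies
\[
\lambda_je^{\hat y_j}\le C_\eps j^{-4}\qquad\text{for }1\le j\le N.
\]
For the profile $A|N$, the inequality $1-e^{-z}\le\sqrt z$ and Lemma \ref{tree}(c) give $u_j(y)\le C(\lambda_je^y)^{1/2}$. So on $E_N$ we have $u_j(\hat y_j)\le C_\eps j^{-2}$, and $\prod_{j<N}\kappa_j(\hat y_j)$ is bounded below by \eqref{kappa}. Also $u_N(\hat y_N)=1-\exp(-\lambda_Ne^{\hat y_N})\ge C_\eps^{-1}\lambda_Ne^{\hat y_N}$ on $E_N$. By \eqref{mart},
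\[
\tfrac12=\E\Big[e^{-\hat y_N}u_N(\hat y_N)\prod_{j<N}\kappa_j(\hat y_j)\Big]\ge C_\eps^{-1}\lambda_N\P(E_N).
\]
Thus $\ln\lambda_N\le(1+o(1))\Psi_{c+\eps}(A_N)$. It remains to let $\eps\to0$.
\end{proof}

\section{Proof of Section \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{counter}]
We split the generations into consecutive blocks $(n_{k-1},n_k]$ of lengths $m_k$, chosen below. Set $\psi_k(x)=(x_1-\frac14)_+$ for $k$ even and $\psi_k(x)=(\frac34-x_1)_+$ for $k$ odd. Let $s_k=\sqrt{2\ln b}+2/k$, let $k(j)$ be the block containing $j$, and define
\[
Y_n=\sum_{j\le n}s_{k(j)}\chi_j,\qquad
X_n=\sum_{j\le n}\Big(s_{k(j)}+\frac{r_{k(j)}}{m_{k(j)}}\,\psi_{k(j)}\Big)\chi_j .
\]
Let $\Xi_k$ be the sum of the $\chi_j$ over block $k$, and let $\Phi_k=dM[X_{n_k}]/dM[Y_{n_k}]$, with $\Phi_0=1$. Then
\begin{equation}\label{density}
\Phi_k=\Phi_{k-1}\exp\Big(r_k\psi_k\Big(\frac{\Xi_k}{m_k}-s_k\Big)-\frac{r_k^2\psi_k^2}{2m_k}\Big).
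\end{equation}

Put $\omega_j=\omega(2^{-j})\wedge\sqrt{j+1}$. Given the first $k-1$ blocks, choose $h_k\ge0$ with $\P(\sup|\ln\Phi_{k-1}|>h_k)\le1/k$, and let $r_k=12k(2h_k+k)$. Then choose $m_k\ge r_k$ so large that
\[
\omega_{\lfloor m_k/r_k\rfloor}\ge r_1+\dots+r_k,\qquad \P\big(\sup\Xi_k>(s_k-1/k)m_k\big)\le1/k .
\]
To see that the second condition can be met, note that $\E[(\Xi_k(x)-\Xi_k(y))^2]\le4d2^{n_k}|x-y|$. By the Dudley and Borell inequalities, the oscillation of $\Xi_k$ on a cube of $\cD_{n_k}$ has a uniform Gaussian tail. A union bound gives $\sup\Xi_k\le(\sqrt{2\ln b}+o(1))m_k$ with probability tending to $1$ as $m_k\to\infty$.

The first condition implies $\sum_{i\le j}r_{k(i)}/m_{k(i)}\le2\omega_j$. Indeed, if $j$ is in block $k$, the earlier blocks contribute at most $\omega_j$. Block $k$ contributes at most $1$ if $j\le m_k/r_k$, and at most $r_k\le\omega_j$ otherwise. So the covariances of $X_n$ and $Y_n$ differ by at most $C\omega_{\ell(x,y)}$. As $Y_n=R^{A|n}$ with $A_j\sim2j\ln b$, we obtain (i) and the relaxed form of A.2. Assumption A.1 holds because the layers have finite range and $\int_IX_n$ is a martingale bounded in $L^2$.

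By \eqref{density}, with probability at least $1-2/k$,
\[
\Phi_k\ge e^{-h_k}\ \text{ on }\{\psi_k=0\},\qquad \Phi_k\le e^{-h_k-k}\ \text{ on }\{\psi_k>\tfrac1{12}\}.
\]
Suppose that $a_nM_n$ converges in law. By the first bound, $a_{n_k}e^{-h_k}M[Y_{n_k}](\psi_k=0)$ is tight. The field $Y_{n_k}$ is stationary, and $D$ is covered by four translates of $\{\psi_k=0\}$. So $a_{n_k}e^{-h_k}M[Y_{n_k}](D)$ is tight too. By the second bound, $a_{n_k}M_{n_k}(\psi_k>\frac1{12})\to0$ in probability. Taking $k$ even and then $k$ odd, the limit vanishes on the relatively open sets $\{x_1>\frac13\}$ and $\{x_1<\frac23\}$, which cover $D$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} A\"{\i}d\'ekon E., Shi Z.: The Seneta--Heyde scaling for the branching random walk, \emph{Ann. Probab.} \textbf{42} (2014).
\bibitem{AZ} Arguin L.-P., Zindy O.: Poisson--Dirichlet statistics for the extremes of a log-correlated Gaussian field, \emph{Ann. Appl. Probab.} \textbf{24} (2014).
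\bibitem{APS} Aru J., Powell E., Sep\'ulveda A.: Critical Liouville measure as a limit of subcritical measures, \emph{Electron. Commun. Probab.} \textbf{24} (2019).
\bibitem{Bac} Bachmann M.: Limit theorems for the minimal position in a branching random walk with independent logconcave displacements, \emph{Adv. Appl. Probab.} \textbf{32} (2000).
\bibitem{BK} Biggins J.D., Kyprianou A.E.: Seneta--Heyde norming in the branching random walk, \emph{Ann. Probab.} \textbf{25} (1997).
\bibitem{BoK} Bovier A., Kurkova I.: Derrida's generalized random energy models 2: models with continuous hierarchies, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40} (2004).
\bibitem{DHSW} Denisov D., Hinrichs G., Sakhanenko A., Wachtel V.: Crossing an asymptotically square-root boundary by the Brownian motion, \emph{Proc. Steklov Inst. Math.} \textbf{316} (2022).
\bibitem{DS} Derrida B., Spohn H.: Polymers on disordered trees, spin glasses, and traveling waves, \emph{J. Stat. Phys.} \textbf{51} (1988).
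\bibitem{DRSV1} Duplantier B., Rhodes R., Sheffield S., Vargas V.: Critical Gaussian multiplicative chaos: convergence of the derivative martingale, \emph{Ann. Probab.} \textbf{42} (2014).
\bibitem{DRSV2} Duplantier B., Rhodes R., Sheffield S., Vargas V.: Renormalization of critical Gaussian multiplicative chaos and KPZ relation, \emph{Comm. Math. Phys.} \textbf{330} (2014).
\bibitem{Hey} Heyde C.C.: Extension of a result of Seneta for the super-critical Galton--Watson process, \emph{Ann. Math. Statist.} \textbf{41} (1970).
\bibitem{JS} Junnila J., Saksman E.: Uniqueness of critical Gaussian chaos, \emph{Electron. J. Probab.} \textbf{22} (2017).
\bibitem{JSW} Junnila J., Saksman E., Webb C.: Decompositions of log-correlated fields with applications, \emph{Ann. Appl. Probab.} \textbf{29} (2019).
\bibitem{Kah} Kahane J.-P.: Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} \textbf{9} (1985).
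\bibitem{KPP} Kolmogorov A., Petrovsky I., Piskunov N.: \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou} A \textbf{1} (1937).
\bibitem{Lac1} Lacoin H.: Critical Gaussian multiplicative chaos revisited, arXiv:2209.06683.
\bibitem{Lac2} Lacoin H.: Critical Gaussian multiplicative chaos for singular measures, arXiv:2304.05781.
\bibitem{LT} Lewis T., Thompson J.W.: Dispersive distributions, and the connection between dispersivity and strong unimodality, \emph{J. Appl. Probab.} \textbf{18} (1981).
\bibitem{MZ} Maillard P., Zeitouni O.: Slowdown in branching Brownian motion with inhomogeneous variance, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52} (2016).
\bibitem{Nov} Novikov A.A.: On stopping times for a Wiener process, \emph{Theory Probab. Appl.} \textbf{16} (1971).
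\bibitem{Nua} Nualart D.: \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer (2006).
\bibitem{Pain} Pain M.: The near-critical Gibbs measure of the branching random walk, arXiv:1703.09792.
\bibitem{Pow} Powell E.: Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation, \emph{Electron. J. Probab.} \textbf{23} (2018).
\bibitem{PowR} Powell E.: Critical Gaussian multiplicative chaos: a review, arXiv:2006.13767.
\bibitem{Sen} Seneta E.: On recent theorems concerning the supercritical Galton--Watson process, \emph{Ann. Math. Statist.} \textbf{39} (1968).
\bibitem{SS} Shaked M., Shanthikumar J.G.: \emph{Stochastic Orders}, Springer (2007).
\bibitem{Uch} Uchiyama K.: Brownian first exit from and sojourn over one sided moving boundary and application, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{54} (1980).
\end{thebibliography}

\end{document}
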